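\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\looparrowright}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the structure theorem for\\ finite index CMC surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

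\begin{document}
\maketitle

\begin{abstract}
Consider a complete immersed surface with constant mean curvature $H\in[0,H_0]$ and index at most $I$, in a $3$-manifold with bounded curvature and injectivity radius bounded below. The Structure Theorem of Meeks and P\'erez confines its large curvature to at most $I$ small domains, which end in almost flat multi-graphs and whose topology and spinning are bounded linearly by their index. We give a short proof of the whole theorem, one-sided surfaces included. The proof has one induction, in which we rescale at an almost smallest ball that carries all of the index. The hierarchies of the original argument are replaced by a single inequality, which is sharper than the estimates it is used to prove.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complete Riemannian $3$-manifold, and let $F\colon M\la X$ be an \emph{$H$-immersion}, that is, an immersion of a connected surface with constant mean curvature $H\ge0$. We write $A$ for its second fundamental form, $K$ for its Gaussian curvature and $N$ for a local unit normal. The index of $F$ counts the negative eigenvalues of the Jacobi operator
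\[
L=\Delta_M+|A|^2+\Ric(N);
\]
see Section~\ref{sec2} for a definition that covers the one-sided case. If the index is zero, then $|A|$ obeys a uniform interior bound. If the index is only bounded, then $|A|$ can be arbitrarily large, and the Structure Theorem of Meeks and P\'erez~\cite[Theorem~1.2]{MP1} says where and how this happens. The goal of this paper is to give a short proof of their theorem.

Given $p\in M$, we use the intrinsic and extrinsic distance functions
\[
d_p=d_M(p,\cdot),\qquad \rho_p=d_X(F(p),F(\cdot))\le d_p .
\]
We let $B(p,r)=\{d_p<r\}$, and we let $\Delta(p,r)$ be the component of $\{\rho_p\le r\}$ that contains $p$. For a compact domain $\Delta$, the symbols $e(\Delta)$, $\chi(\Delta)$ and $\kappa(\Delta)$ stand for its number of boundary curves, its Euler characteristic, and the total geodesic curvature of its boundary with respect to the inward conormal. Its genus is $g(\Delta)$; if $\Delta$ is non-orientable, this means the genus of the orientation cover. We set $d_M(p,\partial M)=\infty$ when $\partial M=\varnothing$.

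\begin{definition}\label{defL}
Fix $I\in\N\cup\{0\}$, $\ve_0>0$ and $H_0,A_0,K_0\ge0$. An $H$-immersion $F\colon M\la X$ belongs to $\Lambda=\Lambda(I,H_0,\ve_0,A_0,K_0)$ if:
\begin{enumerate}[({A}1)]
\item $X$ has injectivity radius at least $\ve_0$ and sectional curvatures in $[-K_0,K_0]$.
\item $M$ is complete, its boundary is smooth or empty, and $d_M(p,\partial M)>\ve_0$ for some $p$.
\item $H\le H_0$ and $\Ind(M)\le I$.
\item $|A|\le A_0$ at all points within distance $\ve_0$ of $\partial M$.
\end{enumerate}
\end{definition}

\begin{theorem}[Structure Theorem, Meeks--P\'erez]\label{main}
Given $\Lambda$ and $\tau\in(0,\pi/10]$, there are constants $A_1\ge A_0$, $\de\in(0,\ve_0/2]$ and $\de_1\in(0,\de/2]$ with the following property. For each $F\in\Lambda$ one can find points $p_1,\dots,p_k\in M$, $0\le k\le I$, at distance greater than $\ve_0$ from $\partial M$, and radii $r_1,\dots,r_k\in[\de_1,\de/2]$ with $r_j>4r_{j+1}$, such that the domains $\Delta_j=\Delta(p_j,r_j)$ and $\wt M=M\setminus\bigcup_j\Int(\Delta_j)$ satisfy:
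\begin{enumerate}[1.]
\item \underline{Where the curvature concentrates.}
\begin{enumerate}[a.]
\item $\Delta_j$ is compact and lies in $\ov B(p_j,\frac54r_j)$.
\item $\partial\Delta_j$ is smooth, and $\rho_{p_j}=r_j$ along it.
\item The balls $B(p_j,\frac75r_j)$ are pairwise disjoint, and distinct domains $\Delta_j$ are more than $\frac3{10}\de_1$ apart in $M$.
\item $|A|(p_j)\ge A_1$, and $|A|(p_j)$ is the maximum of $|A|$ both on $\Delta_j$ and on $M\setminus\bigcup_{l<j}B(p_l,\frac54r_l)$.
\item $\Ind(\Delta_j)\ge1$.
\end{enumerate}
\item \underline{The outer annuli.} The set $\Delta_j\cap\{\rho_{p_j}\ge r_j/2\}$ consists of $e(\Delta_j)$ annuli. In a harmonic chart centered at $F(p_j)$, each of them is a multi-graph over part of a planar disk of radius $2r_j$ centered at the origin, and its graphing function satisfies
\begin{equation}\label{graph}
\frac{|u(x)|}{|x|}+|\nabla u|(x)\le\tau ,
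\end{equation}
where $|x|$ is the ambient distance to $F(p_j)$. The sum $m(\Delta_j)$ of the multiplicities of these multi-graphs is called the total spinning of $\Delta_j$.
\item \underline{The rest of the surface.} $|A|<A_1$ on $\wt M$.
\end{enumerate}
In addition:
\begin{enumerate}[A.]
\item $\sum_j\Ind(\Delta_j)\le I$.
\item Let $i,m,e,g,\chi$ be the index, total spinning, number of boundary curves, genus and Euler characteristic of one of the $\Delta_j$. Then $m\ge2$, and:
\begin{enumerate}[(a)]
\item If $i=1$, then $\Delta_j$ is orientable, $g=0$, and $(e,m)$ is $(2,2)$ or $(1,3)$.
\item If $\Delta_j$ is orientable and $i\ge2$, then $m\le3i-1$, $e\le3i-2$ and $g\le3i-4$.
\item If $\Delta_j$ is non-orientable, then $i\ge2$, $m\le3i-1$, $e\le3i-2$ and $g\le6i-8$.
\item $\chi\ge-6i+2m+e$. Hence $\chi(\bigcup_j\Delta_j)\ge-6I+\sum_j[2m(\Delta_j)+e(\Delta_j)]$.
\item $|\kappa(\Delta_j)-2\pi m|\le\tau/m$. Hence the total geodesic curvature $-\sum_j\kappa(\Delta_j)$ of $\wt M$ along $\partial\wt M\setminus\partial M$ differs from $-2\pi\sum_jm(\Delta_j)$ by at most $\tau k/2$.
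\item $-\int_{\Delta_j}K>3\pi$. Hence $\sum_j[\kappa(\Delta_j)-2\pi\chi(\Delta_j)]=-\int_{\bigcup_j\Delta_j}K>3k\pi$ if $k\ge1$.
\end{enumerate}
\item If $k\ge1$ and $M$ is orientable of finite genus, then $0\le g(M)-g(\wt M)\le3I-2$.
\item If $k\ge1$, then
\[
\Area(\wt M)\ge14\pi\sum_jm(\Delta_j)r_j^2\ge2\pi\sum_jm(\Delta_j)r_j^2\ge\Area\Big(\bigcup_j\Delta_j\Big)\ge k\pi\de_1^2 .
\]
\item Let $D$ be $\sup_{p}d_M(p,\partial M)$ if $\partial M\ne\varnothing$, and the diameter of $M$ otherwise. Then $\Area(M)\ge C\max\{1,D\}$, where $C>0$ depends only on $\ve_0,K_0,H_0$. In particular, the area is infinite when $D$ is.
\end{enumerate}
\end{theorem}

The connectedness of $M$ is needed only for item~E. We will deduce items B(a)--(d) and~C from the sharper statement that each $\Delta_j$ satisfies
\begin{equation}\label{key}
m+e\ge4,\qquad 2m+e-\chi\le5i+1 .
\end{equation}

The proof in~\cite{MP1} begins at the scale of the largest curvature and climbs through larger scales. It then descends again, records all the limit surfaces in a hierarchy, and proves an index inequality whose correction terms count levels and several kinds of components. It also relies on the chord-arc estimates of~\cite{MP2} and on the classification of minimal surfaces of index one. Three choices let us do without all of this.

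First, we select $r_j$ by the pigeonhole principle, so that the index of the \emph{intrinsic} balls about $p_j$ is constant over a long range of radii around $r_j$. The comparison between intrinsic and extrinsic distance then comes from convergence to a cone. Second, we look inside $\Delta_j$ at only one scale, that of an almost smallest ball with the same index as $\Delta_j$. Wherever the curvature blows up at this scale the index is strictly smaller, so induction applies and the lower scales are never examined. Third, the inequalities~\eqref{key} pass through this induction unchanged, and no correction terms arise. The induction is Proposition~\ref{prop}. It is preceded by an index estimate for branched minimal surfaces (Section~\ref{sec3}) and a compactness lemma (Section~\ref{sec4}).

Several of the ideas are taken from earlier work. Induction on the index as a way to describe degenerations is due to Chodosh, Ketover and Maximo~\cite{CKM}, who treated embedded minimal surfaces. From~\cite{MP1} we take the use of branched limits, the continuation of multi-graphs across a stable region, the observation that a stable non-flat limit has at least two branch values, and the use of connectedness to count components. The test functions of Section~\ref{sec3} are those of Ros~\cite{Ros}. Chodosh and Maximo~\cite{CM} allowed them poles at the ends, and Karpukhin~\cite{Kar} allowed branch points. The combined inequality is stated in~\cite{MP1,MP2}; we prove it directly, with a perturbation argument in place of weighted eigenfunctions. Our choice of scale is close in spirit to the stability radius of Song~\cite{Song}. The proof of item~E is the intrinsic monotonicity argument of Yau~\cite{Yau}, as in~\cite{MP2}.

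No result of~\cite{MP1,MP2} is assumed. Apart from textbook material, we quote only the existence of harmonic charts and the classical facts (B1)--(B3) of Section~\ref{sec3}.

\section{Index, harmonic charts, multi-graphs and blow-up sequences}\label{sec2}

The \emph{index} of a domain of $M$ is the largest dimension of a space of normal fields, compactly supported in its interior, on which
\[
Q(v)=\int|\nabla^\perp v|^2-\big(|A|^2+\Ric(N)\big)|v|^2
\]
is negative definite. The domain is \emph{stable} if its index is zero. In the one-sided case, normal fields are the same as odd functions on the two-sided cover. The indices of pairwise disjoint domains add up to at most the index of any domain containing them. We abbreviate
\[
\iota(p,r)=\Ind B(p,r).
\]

Fix $\alpha\in(0,1)$. By~\cite[Theorem~6]{HH}, condition (A1) provides a harmonic chart on a ball of uniform radius about each $x\in X$, in which the metric is uniformly equivalent to the Euclidean one and uniformly bounded in $C^{1,\alpha}$. The bounds depend only on $\ve_0,K_0$. After an affine change of coordinates, $x$ is the origin and $g_{ab}(0)=\de_{ab}$; this identifies $\R^3$ with $T_xX$. By Hessian comparison, there are $r_0,c_0>0$, depending only on $\ve_0,K_0$, such that the distance $\rho$ to any point of $X$ satisfies
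\begin{equation}\label{hess}
\big|\nabla^2_X(\rho^2/2)-g_X\big|\le c_0\rho^2\qquad\text{where }\rho\le r_0 .
\end{equation}

Let $P$ be a plane through the origin of such a chart. An immersed annulus is a \emph{multi-graph of multiplicity $\mu$} over $P$ if its orthogonal projection to $P$ misses the origin, winds $\mu$ times around it, and lifts injectively to the $\mu$-sheeted cover of $P\setminus\{0\}$.

\begin{definition}
Take $F_n\colon M_n\la X_n$ in $\Lambda$, points $x_n\in M_n$, and numbers $\lambda_n\to\infty$ with $\lambda_nd_{M_n}(x_n,\partial M_n)\to\infty$. Multiply all lengths by $\lambda_n$, and read $F_n$ in the dilated harmonic chart centered at $F_n(x_n)$. We call the result a \emph{blow-up sequence based at $x_n$}.
\end{definition}

Along a blow-up sequence, the ambient metrics converge to the Euclidean metric in $C^{1,\alpha}_{\rm loc}$, while $H$ and the ambient curvature tend to zero. By~\eqref{hess}, the squares of the ambient distance functions converge in $C^2_{\rm loc}$. Suppose $|A|$ is uniformly bounded on intrinsic balls of a fixed radius at bounded distance from $x_n$. Then smaller concentric balls are graphs, Schauder estimates bound these graphs in $C^{2,\alpha}$, and a subsequence converges in $C^2$ to a minimal graph (see~\cite{RST}). Under such convergence the coefficients of $Q$ converge uniformly. Consequently, a finite-dimensional space of compactly supported fields on a limit surface on which $Q$ is negative definite can be transplanted to $M_n$ for large $n$.

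\section{Branched minimal surfaces in $\R^3$ with finite index}\label{sec3}

Let $f\colon W\to\R^3$ be a complete minimal surface with finitely many branch points, possibly non-orientable. The \emph{multiplicity} of a point is its branching order plus one, and $\beta(W)$ is the total branching order. The index of $W$ is by definition that of the set $W^*$ of its immersed points. Logarithmic cutoffs show that deleting finitely many more points does not change the index. We use three classical facts.
\begin{enumerate}[(B1)]
\item A complete, orientable, stable minimal surface in $\R^3$ with compact boundary has finite total curvature (Fischer-Colbrie~\cite{FC}, whose argument takes place outside a compact set).
\item If $W$ is connected and has finite total curvature, then it is conformally a closed surface $\ov W$ with $e\ge1$ punctures, and $f$ is proper. At each puncture $\partial f$ has a pole of some order $\mu+1\ge2$, and the corresponding end is a multi-graph of multiplicity $\mu$ whose gradient tends to zero~\cite{Hub,Oss,JM}. If $m$ is the sum of these multiplicities, then $\Area\{|f|\le R\}/\pi R^2\to m$.
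\item For a finite union of surfaces as in (B2), the multiplicities of the points of $f^{-1}(a)$ add up to at most $m$, for every $a\in\R^3$. Equality forces every component to be flat. This is the monotonicity formula.
\end{enumerate}
For $W$ as in (B2) we define the \emph{complexity}
\[
c(W)=2m+e-\chi(W)-2\beta(W)=2\big(m+e-\beta(W)\big)-\chi(\ov W).
\]

\begin{proposition}\label{branched}
If $W$ is connected and has finite index, then it has finite total curvature. Moreover:
\begin{enumerate}
\item If $W$ is flat, then $c(W)\le2$.
\item If $W$ is not flat, then $c(W)\le3\Ind(W)+3$.
\item If $W$ is not flat and $f$ maps the set of branch points to at most one point, then $W$ is unstable.
\end{enumerate}
\end{proposition}

Let $\wh W$ be the orientation cover of $W$, which consists of two copies of $W$ if $W$ is orientable. Normal fields on $W$ correspond to functions on $\wh W$ that are odd under the deck transformation. This transformation reverses orientation, so the Hodge star exchanges odd and even $1$-forms.

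\begin{lemma}\label{ros}
Suppose $W$ is connected and not flat, and let $V$ be a finite-dimensional space of odd harmonic $1$-forms on $\wh W$. Suppose there are Lipschitz functions $\phi_l$ with compact support in $W^*$, eventually equal to $1$ on each compact subset of $W^*$, such that $\int|\nabla\phi_l|^2|\omega|^2\to0$ for all $\omega\in V$. Then $\dim V\le3\Ind(W)+3$.
\end{lemma}

\begin{proof}
For $\omega\in V$, regard the dual vector field $Y$ as an odd $\R^3$-valued function, and regard $A=-dN$ as an endomorphism. Since $\omega$ is harmonic, $\nabla Y$ is symmetric and trace-free, and the rough Laplacian of $Y$ is $KY$. Together with $\operatorname{div}A=0$ and $A^2=-K\,\mathrm{Id}$, this gives Ros' identity
\[
LY=2\langle\nabla Y,A\rangle N .
\]
In particular $\langle LY,Y\rangle=0$. Extend $Q$ to odd $\R^3$-valued functions by summing over components, so that its index becomes $3\Ind(W)$. Integration by parts gives $Q(\phi_lY)=\int|\nabla\phi_l|^2|\omega|^2$.

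Fix a small closed disk $U\subset W^*$ on which $K<0$, and let $V_0$ consist of those $\omega\in V$ with $LY=0$ over $U$. We claim that $\dim V_0\le3$. Work on one lift of $U$, and let $\mathcal J$ be the rotation by $\pi/2$. The tensors $A$ and $\mathcal JA$ form an orthogonal basis of the symmetric trace-free tensors. So for $\omega\in V_0$ there is a function $\psi$ with $\nabla(\mathcal JY)=\psi A$. It follows that $d(\mathcal JY+\psi N)=\theta N$ for some $1$-form $\theta$. Differentiating again, $\theta\wedge dN=0$, and hence $\theta=0$ because $dN$ has rank two. Thus $\mathcal JY$ is the tangential part of a constant vector. This vector determines $\omega$ by unique continuation, which proves the claim.

Let $V_1$ be a complement of $V_0$ in $V$, and let $\zeta$ be a smooth function that is positive in $\Int(U)$ and zero elsewhere. For large $l$,
\[
Q(\phi_lY+t\zeta LY)=\int|\nabla\phi_l|^2|\omega|^2-2t\int\zeta|LY|^2+t^2Q(\zeta LY).
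\]
The form $\int\zeta|LY|^2$ is positive definite on $V_1$. Taking first $t>0$ small and then $l$ large, we make the right-hand side negative definite on $V_1$. Therefore $\dim V_1\le3\Ind(W)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{branched}]
If $W$ is flat, then by (B2) it is a branched cover of a plane, of degree $m$. The Riemann--Hurwitz formula gives $\chi(W)=m-\beta(W)$, so $c(W)=\chi(\ov W)\le2$. From now on $W$ is not flat.

Suppose $\wh W$ has infinite genus. Then its $L^2$ harmonic $1$-forms make up an infinite-dimensional space. Imposing finitely many vanishing conditions at the branch points, we obtain an infinite-dimensional space of such forms with $|\omega|$ bounded near those points. By means of the Hodge star, infinitely many independent ones can be taken odd. Lemma~\ref{ros} applies to any finite number of them, with cutoffs that are logarithmic at the branch points and have gradient at most $1/l$ elsewhere. This contradicts the finiteness of the index.

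So $\wh W$ has finite genus, and $W$ cannot contain infinitely many disjoint M\"obius strips. Nor can it contain infinitely many disjoint unstable domains. Outside some compact set, $W$ is therefore unbranched, orientable and stable, and (B1) shows that it has finite total curvature.

Now consider the meromorphic $1$-forms on the orientation cover of $\ov W$ that vanish at each branch point to at least the branching order, and have a pole of order at most $\mu+1$ at each end of multiplicity $\mu$. These are the orders of $\partial f$, so the forms have bounded length in the metric induced by $f$. By Riemann--Roch, they form a complex vector space of dimension at least $2(m+e-\beta(W))-\chi(\ov W)=c(W)$. Their real parts give at least $2c(W)$ independent bounded harmonic forms. Hence the odd bounded harmonic forms have dimension at least $c(W)$. As $W^*$ is a finitely punctured closed surface, it has logarithmic cutoffs with $\int|\nabla\phi_l|^2\to0$. Lemma~\ref{ros} now gives item~2.

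In the situation of item~3, some point of $f(W)$ has preimages whose multiplicities add up to at least $\beta(W)+1$. By (B3), $m\ge\beta(W)+2$. Thus $c(W)\ge2(2+e)-2\ge4$, and item~2 gives $\Ind(W)\ge1$.
\end{proof}

\section{Regular radii and local pictures}\label{sec4}

\begin{definition}
Suppose $2r$ is smaller than both $d_M(p,\partial M)$ and the injectivity radius of $X$. We say that $r$ is a \emph{regular radius at $p$, of density} $m\in\N$, if:
\begin{enumerate}[(C1)]
\item $|\Area B(p,r)-\pi mr^2|\le\frac14\pi r^2$.
\item $\rho_p\ge\frac9{10}d_p$ and $|\nabla\rho_p|\ge\frac12$ on $\{r\le d_p\le2r\}$.
\end{enumerate}
\end{definition}

If $r$ is regular at $p$, then
\begin{equation}\label{piece}
\ov B(p,r)\subset\Delta(p,r)=\{d_p\le2r,\ \rho_p\le r\}\subset\ov B(p,\tfrac{10}9r).
\end{equation}
Indeed, the third set lies in the fourth by (C2), so it is open and closed in $\{\rho_p\le r\}$. It is connected because the flow of $-\nabla\rho_p$ carries each of its points into $\ov B(p,r)$. Thus $\Delta=\Delta(p,r)$ is compact, and its boundary is a regular level set of $\rho_p$. We define its \emph{complexity} by
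\[
c(\Delta)=2m+e(\Delta)-\chi(\Delta).
\]
Suppose every radius in $[a,b]$ is regular at $p$. Then the density is constant on $[a,b]$, by continuity of the area. Also $\Delta(p,b)$ is obtained from $\Delta(p,a)$ by adding a collar, since $\rho_p$ has no critical points between their boundaries. So $m$, $e$ and $c$ are all constant on $[a,b]$.

\begin{lemma}\label{limit}
Consider a blow-up sequence based at $x_n$. Let $q_1(n),\dots,q_J(n)\in M_n$, $J\ge0$, stay at bounded distance from $x_n$, with mutual distances bounded away from zero. Assume:
\begin{enumerate}[(D1)]
\item For each $R>0$, $|A|$ is bounded on $\Omega_n(R)=B(x_n,R)\setminus\bigcup_jB(q_j(n),1/R)$, uniformly for large $n$.
\item There are $t_0>0$ and $m_j\in\N$ such that, given $\ve>0$, all radii in $[\ve,t_0]$ are regular of density $m_j$ at $q_j(n)$ for large $n$.
\end{enumerate}
Put $D_j(n)=\Delta(q_j(n),t_0)$. After passing to a subsequence, there are a complete, finitely branched minimal surface $f\colon\Sigma\to\R^3$ with finitely many components and finite total curvature, and disjoint non-empty finite sets $\cS_1,\dots,\cS_J\subset\Sigma$ with union $\cS$, such that:
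\begin{enumerate}
\item All branch points lie in $\cS$. The set $\cS_j$ has $e(D_j(n))$ points, they have the same image under $f$, and their multiplicities add up to $m_j$.
\item The space $Z$ obtained from $\Sigma$ by collapsing each $\cS_j$ to a point $q_j$ is connected. It is the pointed Gromov--Hausdorff limit of $(M_n,x_n)$, and $q_j(n)\to q_j$. Areas of balls converge, and $F_n\to f$ in $C^2$ on compact subsets of $\Sigma\setminus\cS$.
\item Let $m$ and $e$ be the total multiplicity and the number of the ends of $\Sigma$. There is $R_0$ such that, given $R>R_0$, all radii in $[R_0,R]$ are regular of density $m$ at $x_n$ for large $n$. The domain $\Delta(x_n,R_0)$ has $e$ boundary curves, and
\begin{equation}\label{sum}
c(\Delta(x_n,R_0))=\sum_W\big(c(W)-2|W\cap\cS|\big)+\sum_jc(D_j(n)),
\end{equation}
where $W$ runs over the components of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
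Decreasing $t_0$ changes none of the numbers involved, so we may assume that the balls $B(q_j(n),3t_0)$ are disjoint.

By (D1), $\Omega_n(R)$ is covered by graphical disks of a uniform radius, and we claim that a bounded number of them suffices. Inside the balls $B(q_j(n),t_0)$ this follows from the area bound (C1). Any other point of $\Omega_n(R)$ is joined to these balls (to $x_n$ if $J=0$) by a path of bounded length that stays outside them, and $|A|$ is uniformly bounded near all such paths. Where $|A|$ is bounded, enlarging a set by a small fixed distance multiplies the number of disks needed by a bounded factor. Finitely many such enlargements prove the claim.

The balls $B(x_n,R)$ are thus uniformly totally bounded. A subsequence of $(M_n,x_n)$ converges to a proper geodesic space $(Z,x)$, with $q_j(n)\to q_j$, and the $F_n$ converge to a Lipschitz map $f\colon Z\to\R^3$. Away from the $q_j$ the graphical disks converge in $C^2$, so there $Z$ is a smooth surface and $f$ is a minimal isometric immersion. Areas of balls converge, locally uniformly in the radius, because by (C1) small balls about $q_j(n)$ have uniformly small area.

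Fix $j$, and let $d=d_Z(q_j,\cdot)$ and $\rho=|f-f(q_j)|$. Passing (D2) to the limit, we get $\rho\ge\frac9{10}d$ and $|\nabla\rho|\ge\frac12$ on $\{0<d<2t_0\}$, and
\begin{equation}\label{dens}
|\Area\{d<t\}-\pi m_jt^2|\le\tfrac14\pi t^2\qquad\text{for }0<t\le t_0 .
\end{equation}
So $\rho$ is a proper submersion of $\{0<d<2t_0,\ \rho\le t_0\}$ onto $(0,t_0]$, and this set is a finite union of annuli. Their outer boundary is the $C^1$ limit of $\partial D_j(n)$, so there are $e(D_j(n))$ of them. By~\eqref{dens}, the logarithmic cutoff between $d=\ve^2$ and $d=\ve$ has energy $O(1/|\log\ve|)$. Each annulus is therefore conformally a punctured disk, and the bounded harmonic map $f$ extends across the puncture. Let $\cS_j$ be the set of these punctures. The sum of their multiplicities is the area density of $Z$ at $q_j$. It is an integer, so it equals $m_j$ by~\eqref{dens}.

Filling in all the punctures of $Z\setminus\{q_1,\dots,q_J\}$ yields $\Sigma$, which is complete because $Z$ is proper. Since $Z$ is connected, either $J=0$ and $\Sigma=Z$, or every component of $\Sigma$ meets $\cS$. By transplantation $\Ind(\Sigma)\le I$, so $\Sigma$ has finite total curvature by Proposition~\ref{branched}. This proves items 1 and~2.

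Along each end, (B2) gives $|\nabla|f||\to1$. Following the flow of $-\nabla|f|$ we find that $d_Z(x,\cdot)/|f|\to1$, and hence that $\Area B(x,R)/\pi R^2\to m$. Thus (C1) and (C2) hold strictly in $Z$ for all radii beyond a large $R_0$, and they pass to $M_n$ on compact intervals of radii. By~\eqref{piece} and item~2, $\Delta(x_n,R_0)$ is obtained topologically from $\Sigma\cap\{|f|\le R_0\}$ by removing a disk about each point of $\cS$ and gluing in the $D_j(n)$. So it has $e$ boundary curves, and
\[
\chi(\Delta(x_n,R_0))=\chi(\Sigma)-|\cS|+\sum_j\chi(D_j(n)).
\]
By item~1, $\beta(\Sigma)=\sum_jm_j-|\cS|$ and $|\cS|=\sum_je(D_j(n))$. These three identities give~\eqref{sum}.
\end{proof}

\begin{corollary}\label{cone}
In Lemma~\ref{limit}, suppose that $J=1$ and $\Sigma$ is stable. Then $Z$ is a \emph{cone}: each component of $\Sigma$ maps as $z\mapsto z^\mu$, for some $\mu\geq1$, onto a plane through $f(q_1)$, and $\cS_1$ consists of the points $z=0$. In particular, $d_Z(q_1,\cdot)=|f-f(q_1)|$ and $\Area B(q_1,t)=\pi m_1t^2$ for all $t>0$.
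\end{corollary}

\begin{proof}
Each component $W$ meets $\cS_1$, and its branch points all map to $a=f(q_1)$. By item~3 of Proposition~\ref{branched}, $f(W)$ lies in a plane $P$ through $a$. Then $W\setminus f^{-1}(a)$ is a connected finite covering of $P\setminus\{a\}$, and so it is equivalent to $z\mapsto z^\mu$.
\end{proof}

The case $J=0$ also yields the curvature estimate for stable surfaces, one-sided or not (compare~\cite{Ros,RST,MP1}).

\begin{corollary}\label{curv}
There is $C_s\ge1$ such that, whenever $F\in\Lambda$, $r\le\min\{\ve_0,d_M(p,\partial M)\}$ and $B(p,r)$ is stable, we have $|A|(p)\le C_s/r$.
\end{corollary}

\begin{proof}
Otherwise there are stable balls $B(p_n,r_n)$ with $r_n|A|(p_n)\to\infty$. Let $x_n$ maximize $(r_n/2-d_{p_n})|A|$ on $\ov B(p_n,r_n/2)$, and rescale by $|A|(x_n)$. In this blow-up sequence $|A|(x_n)=1$, and $|A|\le2$ on stable balls about $x_n$ whose radii tend to infinity. Lemma~\ref{limit} with $J=0$ produces a connected, unbranched, stable, non-flat limit. This contradicts item~3 of Proposition~\ref{branched}.
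\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec5}

\subsection{The proof of item E}

By~\eqref{hess}, there is $b=b(\ve_0,K_0,H_0)$ such that $\operatorname{div}_M(\rho_p\nabla\rho_p)\ge2-b\rho_p$ on $B(p,r_0)$. Decrease $r_0$ so that $br_0\le1$ and $r_0\le\ve_0/2$. Suppose $d_M(p,\partial M)\ge2r_0$, and put $V(r)=\Area B(p,r)$. Integrate the last inequality against the function that equals $1$ on $B(p,r)$, vanishes outside $B(p,r+\ve)$, and is affine in $d_p$ in between. Using $\rho_p\le d_p$ and letting $\ve\to0$, we get $(2-br)V(r)\le rV'(r)$ for almost every $r<r_0$. Since $V$ is monotone and $V(r)/\pi r^2\to1$ as $r\to0$,
\[
V(r_0)\ge\pi r_0^2\exp(-br_0)\ge r_0^2 .
\]

If $\partial M\neq\varnothing$, take a shortest path of length $\ell\ge\ve_0$ from a point to $\partial M$; one exists by (A2). If $\partial M=\varnothing$, take any minimizing geodesic, of length $\ell$ say. In both cases the path contains at least $\max\{1,\ell/(4r_0)\}$ points that are at least $2r_0$ from each other and from $\partial M$. The balls of radius $r_0$ about them are disjoint. Letting $\ell\to D$ proves item~E with $C=\min\{r_0^2,r_0/4\}$.

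\subsection{Local pictures where the index is constant over many scales}

\begin{proposition}\label{prop}
For each $i\in\{1,\dots,I\}$ there is $T\ge10$ with the following property. Suppose that $F\in\Lambda$, $p\in M$, $r\le1/T$, $Tr<d_M(p,\partial M)$ and
\[
\iota(p,r/T)=\iota(p,Tr)=i .
\]
Let $\Delta=\Delta(p,r)$ and $e=e(\Delta)$. Then:
\begin{enumerate}[(E1)]
\item $r$ is regular at $p$, of some density $m$.
\item $m+e\ge4$ and $c(\Delta)\le5i+1$.
\item $\Delta\cap\{\rho_p\ge r/2\}$ consists of $e$ multi-graphs as in item~2 of Theorem~\ref{main}, and their multiplicities add up to $m$.
\item $|A|\le1/r$ on $\{r\le d_p\le5r\}$, and $|\kappa(\Delta)-2\pi m|\le\tau/m$.
\item $\pi r^2\le\Area(\Delta)\le2\pi mr^2$ and $\Area(B(p,4r)\setminus\Delta)\ge14\pi mr^2$.
\end{enumerate}
\end{proposition}

Note that (E2) and (E3) imply $1\le e\le m$ and $m\ge2$. Note also that if the statement holds for one value of $T$, then it holds for all larger values.

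\begin{proof}
Assume the proposition for all smaller positive indices, which is no assumption if $i=1$. If it fails for $i$, there is a counterexample $(F_n,p_n,r_n)$ with $T=n$ for each large $n$. We pass to subsequences freely, and we rescale so that $r_n=1$. Then $B(p_n,1/n)$ and $U_n=B(p_n,n)$ both have index $i$. We will show that (E1)--(E5) hold for large $n$.

\medskip\noindent
{\bf Step 1: An almost smallest ball of index $i$.}
Since $\ov U_n$ is compact, the radii of the intrinsic balls of index $i$ contained in $U_n$ have a positive infimum. Choose such a ball $B(y_n,s_n)$ with $s_n\le1/n$ and with $s_n$ less than twice the infimum. Then:
\begin{enumerate}[(F1)]
\item Every ball in $U_n$ of radius at most $s_n/2$ has index less than $i$.
\item $U_n\setminus\ov B(y_n,s_n)$ is stable, because $U_n$ has index $i$.
\end{enumerate}
By (F2), the unstable ball $B(p_n,1/n)$ meets $\ov B(y_n,s_n)$. Hence $d_{M_n}(p_n,y_n)\le2/n$.

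\medskip\noindent
{\bf Step 2: The limit at the scale $s_n$.}
In this step and the next we use the blow-up sequence based at $y_n$ in which $s_n$ has length $1$. Start with $J=0$. As long as (D1) fails, pass to a subsequence and add a point $q_{J+1}(n)\in\Omega_n(R)$ with $|A|(q_{J+1}(n))\to\infty$. By Corollary~\ref{curv}, a ball of any fixed radius about $q_j(n)$ is unstable for large $n$. So the process stops with $J\le i$, and then (D1) holds.

By a diagonal argument, $\iota(q_j(n),1/l)$ is eventually constant in $n$ for each $l\in\N$. Its eventual value is non-increasing in $l$, so it equals some $i_j$ for all large $l$. Thus there is $t_1>0$ such that, given $\ve>0$, we have $\iota(q_j(n),t)=i_j$ for all $t\in[\ve,t_1]$ and large $n$. By (F1), $1\le i_j<i$. In particular, $J=0$ if $i=1$.

The induction hypothesis therefore applies at $q_j(n)$ to all radii in $[\ve,t_0]$ for large $n$, where $t_0>0$ does not depend on $\ve$. The densities are bounded by (E2), so we can take them independent of $n$. This gives (D2), together with
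\begin{equation}\label{ind}
m_j+e(D_j(n))\ge4,\qquad c(D_j(n))\le5i_j+1 .
\end{equation}
Let $\Sigma,\cS,m,e,R_0$ be given by Lemma~\ref{limit}. The index of $\Sigma$ is realized by fields with compact support in $\Sigma\setminus\cS$. Their transplants vanish on small balls about the $q_j(n)$, so
\begin{equation}\label{add}
\Ind(\Sigma)+\sum_ji_j\le i .
\end{equation}
If $J=0$, then $\Sigma$ is not flat. Otherwise it would be a plane, and $B(y_n,1)$ would be stable for large $n$.

\medskip\noindent
{\bf Step 3: The domain $\Delta_n=\Delta(y_n,R_0)$ satisfies (E2).}
If $J=0$, then \eqref{sum} and Proposition~\ref{branched} give $c(\Delta_n)=c(\Sigma)\le3i+3\le5i+1$. Suppose $J\ge1$. For a component $W$ of $\Sigma$, let $\nu(W)\ge1$ be the number of sets $\cS_j$ that it meets. We claim that
\begin{equation}\label{comp}
c(W)-2\nu(W)\le4\Ind(W)-(\nu(W)-1).
\end{equation}
If $W$ is flat or unstable, then $c(W)\le4\Ind(W)+2$ by items 1 and~2 of Proposition~\ref{branched}, and \eqref{comp} follows. If $W$ is stable and not flat, then $c(W)\le3$ and $\nu(W)\ge2$ by items 2 and~3, and \eqref{comp} follows again.

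Form the graph whose vertices are the components $W$ and the sets $\cS_j$, with an edge whenever $W$ meets $\cS_j$. It is connected because $Z$ is. Counting its edges, we get $\sum_W(\nu(W)-1)\ge J-1$. Since $|W\cap\cS|\ge\nu(W)$, formulas \eqref{sum} and \eqref{ind}--\eqref{comp} yield
\[
c(\Delta_n)\le4\Ind(\Sigma)-(J-1)+\sum_j(5i_j+1)\le5i+1 .
\]

Next we check that $m+e\ge4$. Since $|\cS_j|\le m_j$, \eqref{ind} gives $m_j\ge2$. So (B3) gives $m\ge2$, both when $J\ge1$ and when $J=0$. It remains to exclude $(m,e)=(2,1)$. In that case $\Sigma$ is connected, and $m_j=2=|\cS_j|$ for every $j$ by (B3) and~\eqref{ind}. Hence $\Sigma$ is unbranched. Its end is a multi-graph of multiplicity two, so it has a double point by the intermediate value theorem. By (B3), $\Sigma$ is flat. It is then a plane, which contradicts $m=2$.

\medskip\noindent
{\bf Step 4: Regularity persists up to the original scale.}
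Return to the units in which $r_n=1$. Let $t_n$ be the supremum of those $t\le2$ for which all radii in $[R_0s_n,t]$ are regular of density $m$ at $y_n$. By item~3 of Lemma~\ref{limit}, $t_n/s_n\to\infty$.

Consider the blow-up sequence based at $y_n$ in which $t_n$ has length $1$, and take $J=1$, $q_1(n)=y_n$. Condition (D1) follows from (F2) and Corollary~\ref{curv}. Condition (D2) holds with $t_0=1/2$ by the definition of $t_n$. The limit is stable by (F2), so it is a cone of density $m$ by Corollary~\ref{cone}. On this cone, (C1) and (C2) hold strictly at every radius. Hence all radii in $[t_n/2,2t_n]$ are regular of density $m$ at $y_n$ for large $n$, which forces $t_n=2$. It follows that $\Delta(y_n,1/2)$ has the same $m$, $e$ and complexity as the domain $\Delta_n$ of Step~3.

\medskip\noindent
{\bf Step 5: Conclusion.}
Apply Lemma~\ref{limit} and Corollary~\ref{cone} in the same way to the blow-up sequence based at $p_n$ with $r_n=1$, again with $q_1(n)=y_n$. The limit is a cone with $e$ components and density $m$. Its vertex is the limit of both $y_n$ and $p_n$, and maps to the origin of the chart. Away from the vertex, $F_n$ and $\rho_{p_n}$ converge in $C^2$.

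So for large $n$ the radius $1$ is regular of density $m$ at $p_n$, and $\Delta(p_n,1)$ is obtained from $\Delta(y_n,1/2)$ by adding a collar. This proves (E1) and (E2). On the cone we have $A=0$, and the graphing functions vanish. Its unit ball has total geodesic curvature $2\pi m$ and area $\pi m\ge2\pi$, and the region between the radii $1$ and $4$ has area $15\pi m$. Hence (E3), (E4) and (E5) also hold for large $n$. This contradiction completes the induction.
\end{proof}

\subsection{Proofs of items 1, 2 and 3}

Fix $T\ge10$ for which Proposition~\ref{prop} holds for all $i\le I$, and define
\[
\de=\min\{1,\ve_0/2\},\qquad \sigma_a=\de\,T^{-2a},\qquad \de_1=\sigma_{I(I+1)+1},\qquad A_1=1+\max\{A_0,C_s/\de_1\}.
\]
Given $F\in\Lambda$, let $\cK=\{|A|\ge A_1\}$. Each $p\in\cK$ has $d_M(p,\partial M)>\ve_0$ by (A4), and $B(p,\de_1)$ is unstable by Corollary~\ref{curv}. At most $I$ of these balls can be pairwise disjoint. Thus $\cK$ is covered by at most $I$ balls of radius $2\de_1$, and it is compact.

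Let $j\le I+1$, and suppose $p_l,r_l$ have been chosen for $l<j$. If the balls $B(p_l,\frac54r_l)$ cover $\cK$, we stop. Otherwise, let $p_j\in\cK$ be a maximum point of $|A|$ on the complement of their union. The $I+1$ numbers
\[
\iota(p_j,\sigma_a),\qquad (j-1)I\le a\le jI,
\]
are monotone in $a$ and belong to $\{1,\dots,I\}$. So two consecutive ones agree, say those for $a$ and $a+1$. Put $r_j=\sigma_a/T$. Then Proposition~\ref{prop} applies to $(p_j,r_j)$. Moreover, $r_j\in[\de_1,\de/2]$, and $r_j\le r_{j-1}/T^2<r_{j-1}/4$ if $j>1$.

For $l<j$ we have $d_M(p_l,p_j)\ge\frac54r_l$ and $|A|(p_j)\ge A_1>1/r_l$. By (E4), $d_M(p_l,p_j)>5r_l>4r_l+4r_j$. Therefore
\begin{equation}\label{disj}
\text{the balls }B(p_j,4r_j)\text{ are pairwise disjoint.}
\end{equation}
These balls are unstable, so the construction stops after $k\le I$ points have been chosen.

Items 1.a and 1.b follow from (E1) and~\eqref{piece}, and item 1.c then follows from~\eqref{disj}. Item 1.d holds by the choice of $p_j$, because $\Delta_j$ misses the balls $B(p_l,\frac54r_l)$ with $l<j$. Since $B(p_j,r_j/T)\subset\Delta_j\subset B(p_j,Tr_j)$, the index of $\Delta_j$ is the number $i\ge1$ of Proposition~\ref{prop}. This is item 1.e. Item~2 is (E3), which also identifies the total spinning with the density. Hence (E2) is exactly~\eqref{key}.

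Finally, a point of $\wt M$ either lies outside all the balls $B(p_j,\frac54r_j)$, or satisfies $r_j\le d_{p_j}<\frac54r_j$ for some $j$. In the first case it is not in $\cK$. In the second case $|A|\le1/r_j<A_1$ there, by (E4). This proves item~3.

\subsection{Proofs of items A--D}

Item~A holds because the $\Delta_j$ are disjoint. For item~B, fix $j$ and recall that $m\ge2$ and $1\le e\le m$. We have $\chi=2-2g-e$ if $\Delta_j$ is orientable, and $\chi=1-g-e$ if it is not. So the second inequality in~\eqref{key} reads
\[
\begin{array}{ll}
2(g+m+e)\le5i+3&\text{in the orientable case,}\\[2pt]
g+2(m+e)\le5i+2&\text{in the non-orientable case.}
\end{array}
\]
Recall also that $m+e\ge4$. If $i=1$, the non-orientable case is impossible, and the orientable case forces $g=0$ and $m+e=4$. This gives B(a). If $i\ge2$, the two inequalities imply $g+m+e\le3i$ and $g+2(m+e)\le6i$, respectively. Together with $e\ge1$, $m\ge2$ and $m+e\ge4$, they give B(b) and B(c).

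Item B(d) follows from~\eqref{key}, as $5i+1\le6i$. Item B(e) is contained in (E4). By Gauss--Bonnet and $\chi\le2-e$,
\[
-\int_{\Delta_j}K=\kappa(\Delta_j)-2\pi\chi\ge2\pi(m+e-2)-\frac\tau2\ge4\pi-\frac\pi{20}>3\pi,
\]
which is B(f). The summed forms of B(d)--(f) follow by adding over $j$, using item~A and $m\ge2$.

Suppose $M$ is orientable. Gluing $\Delta_j$ back along its $e$ boundary curves raises the total genus by at least $0$ and at most $g+e-1$. By B(a) and the inequality $g+m+e\le3i$ for $i\ge2$, we always have $g+e-1\le3i-2$. Adding over $j$ gives $0\le g(M)-g(\wt M)\le3I-2k$, and item~C follows.

By~\eqref{disj}, the sets $B(p_j,4r_j)\setminus\Delta_j$ are disjoint subsets of $\wt M$. Adding the inequalities (E5) over $j$ and using $r_j\ge\de_1$, we obtain item~D. The proof of Theorem~\ref{main} is complete.\qed

\end{document}
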